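\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\newcommand\Q{\ensuremath{\mathbb Q}}
\newcommand\C{\ensuremath{\mathbb C}}
\newcommand\Qb{{\overline\Q}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\M{\operatorname{M}}
\newcommand\Res{\operatorname{Res}}
\newcommand\cj[2]{{}^{#1}\!{#2}}

\subjclass[2020]{Primary 11G10, Secondary 11G18, 11F11}
\title[Strong modularity over number fields]{Strong modularity over number fields: a short proof}
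\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guitart and Quer determined which $K$-simple non-CM abelian varieties $B$ over a Galois number field $K$ have an $L$-function that factors into $L$-functions of classical newforms: $B$ must be a $K$-building block, $K/\Q$ must be abelian, and a cohomology class attached to $B/K$ must be symmetric. We give a short proof of their theorem.

One application of the Skolem--Noether theorem to the restriction of scalars of $B$ produces the isogenies between the Galois conjugates of $B$ as elements of a commutative algebra, and the three conditions are read off from this. Conversely, these isogenies and a maximal subfield of $\End_K(B)$ generate an algebra that makes the restriction of scalars modular.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note isogenies count as isomorphisms. Thus $\Hom(X,Y)$ and $\End(X)$ stand for the groups of homomorphisms of abelian varieties over $\Qb$, tensored with $\Q$. A subscript $K$ selects the elements defined over $K$, and $X\sim_KY$ says that $X$ and $Y$ are $K$-isogenous. Composition is written as juxtaposition, and subalgebras contain the identity. Fields of definition lie in $\Qb\subset\C$, and $G_\Q=\Gal(\Qb/\Q)$. Two Euler products are \emph{equivalent} if their factors agree at all but finitely many rational primes.

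A construction of Shimura turns a newform $f$ of weight two into a simple abelian variety $A_f/\Q$. By work of Ribet \cite{Ri2} and of Khare and Wintenberger \cite{KW}, the varieties so obtained can be recognized from their endomorphism algebras. Their factors over $\Qb$ were described by Ribet and by Pyle \cite{Py}. Being such a factor does not determine the $L$-function of a variety over a given number field, and this led Guitart and Quer \cite{GQ} to the following notion.

\begin{definition}
We call an abelian variety $B$ over a number field $K$ \emph{strongly modular over $K$} when $L(B/K,s)$ is equivalent to $\prod_iL(f_i,s)$ for finitely many newforms $f_i$ on groups $\Gamma_1(N_i)$.
\end{definition}

The $f_i$ necessarily have weight two. Indeed, at a good prime $p$ the reciprocal roots of the Euler factor of $L(B/K,s)$ have absolute value $p^{1/2}$, while the two reciprocal roots for a newform of weight $k$ have a product of absolute value $p^{k-1}$.

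The main theorem of Guitart and Quer \cite[Theorem 5.3]{GQ}, which extends work of Quer on $\Q$-curves \cite{Qu}, characterizes this property for $K$-simple varieties over a Galois field $K$. It is restated below as Theorem \ref{main}, and our aim is to simplify its proof.

The proof in \cite{GQ} works with the simple factors of $A=\Res_{K/\Q}(B)$. It decomposes each of them over $K$ and adapts an argument of Pyle to obtain isogenies between the conjugates of $B$. It then identifies $\End_\Q(A)$ with the tensor product of $\End_K(B)$ and a twisted group algebra. Finally, a series of dimension counts shows that every simple factor of $A$ has multiplicity equal to the Schur index of $\End_K(B)$, and that the components of the twisted group algebra split $\End_K(B)$; see \cite[Propositions 4.2 and 4.5, Lemmas 5.1 and 5.2]{GQ}.

We work instead with $A$ as a whole. If $B$ is strongly modular, then $G_\Q$ acts on $\End(A)$ through conjugation by elements $u_\sigma$ of a commutative subalgebra of $\End_\Q(A)$. Since $\sigma$ permutes the factors of $A_K=\prod_g\cj gB$, the element $u_\sigma$ is a monomial matrix, and one of its entries is the required isogeny $\cj\sigma B\to B$. The commutativity of the $u_\sigma$ then says at once that $K/\Q$ is abelian and that the cocycle is symmetric. For the converse we write down a large commutative subalgebra of $\End_\Q(A)$. Neither direction needs the multiplicities or the splitting mentioned above.

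Several ingredients are not new. The reduction to $A$ in Proposition \ref{criterion} comes from \cite[\S2]{GQ}; we reprove it, with a shorter treatment of the simple factors. For a $\Q$-simple variety, Lemma \ref{inner} is due to Ribet \cite[\S5]{Ri2}, and it was used to construct isogenies between conjugates by Pyle \cite[Proposition 1.4]{Py} and Guitart \cite{Gu}. The multiplication rule \eqref{product} is the calculation behind \cite[Lemma 6.4]{Ri2} and \cite[Proposition 4.5]{GQ}. The closest argument we know is that of Gonz\'alez-Jim\'enez and Guitart \cite[Proposition 2]{GG}. They deduce the symmetry of the cocycle from Ribet's inner automorphisms of $\End(A_f)$, over a field already known to be abelian, and then invoke the theorem of \cite{GQ}. What we add is the application of Ribet's argument to the restriction of scalars itself, where it also forces the field to be abelian, and the direct proof of the converse.

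\subsubsection*{Remark on complex multiplication.}
A variety is \emph{non-CM} if none of its simple factors over $\Qb$ has complex multiplication. This is a standing hypothesis in \cite{GQ}, and we make it explicit in the statements. It passes to conjugates, products and subvarieties. We use it only in the following form: a non-CM variety has no nonzero abelian subvariety $Y/\Qb$ such that $\End(Y)$ contains a number field of degree $2\dim Y$.

\section{Varieties of $\GL_2$-type}

In this section we translate strong modularity into a condition on endomorphisms, and we show that this condition makes the Galois action on the endomorphism algebra inner. Apart from standard facts on abelian varieties and semisimple algebras, we use only the following results, all of which are also used in \cite{GQ}.

\begin{theorem}\label{inputs}\
\begin{enumerate}
\item[(a)] \textup{(\cite[\S7.5]{Sh}, \cite[Corollary 4.2]{Ri1})} Let $f$ be a newform of weight two with coefficient field $E_f$. There is a $\Q$-simple abelian variety $A_f/\Q$ of dimension $[E_f:\Q]$, with $\End_\Q(A_f)\simeq E_f$, whose $L$-function is equivalent to $\prod_{\iota\colon E_f\to\C}L(\cj\iota f,s)$.
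\item[(b)] \textup{(\cite[Theorem 4.4]{Ri2}, \cite{KW})} If $S/\Q$ is an abelian variety and $\End_\Q(S)$ is a number field of degree $\dim S$, then $S\sim_\Q A_f$ for some $f$.
\item[(c)] \textup{(\cite[\S5]{Fa})} Abelian varieties over $\Q$ with equivalent $L$-functions are $\Q$-isogenous.
\item[(d)] \textup{(\cite[\S1]{Mi})} For an abelian variety $B$ over a number field $K$, the $L$-functions of $B/K$ and of $\Res_{K/\Q}(B)/\Q$ coincide.
\end{enumerate}
\end{theorem}

As in \cite{GQ}, varieties of $\GL_2$-type are allowed to be non-simple.

\begin{definition}\label{gl2}
We say that $A/\Q$ is of \emph{$\GL_2$-type} when there is a commutative semisimple subalgebra $T\subseteq\End_\Q(A)$ with $\dim_\Q T=\dim A$.
\end{definition}

Such a $T$ is a product of number fields, and the tangent space $\Lie(A)$ is a faithful $T$-module of the same dimension over $\Q$ as $T$. Hence
\begin{equation}\label{lie}
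\Lie(A)\simeq T\qquad\text{as $T$-modules.}
\end{equation}

\begin{proposition}\label{criterion}
Let $B$ be an abelian variety over a number field $K$, and put $A=\Res_{K/\Q}(B)$. Then $B$ is strongly modular over $K$ exactly when $A$ is of $\GL_2$-type.
\end{proposition}

\begin{proof}
Suppose that $B$ is strongly modular. By (d), $L(A/\Q,s)$ is equivalent to a product $\prod_iL(f_i,s)$. Choose a Galois number field $F$ containing every $E_{f_i}$, and multiply together the conjugates of this relation under $\Gal(F/\Q)$. The Euler factors of $A$ have rational coefficients, so (a) and (c) give
$$A^{[F:\Q]}\sim_\Q\prod_iA_{f_i}^{[F:E_{f_i}]}.$$
Thus $A$ is $\Q$-isogenous to a product of varieties $A_f$, and we take for $T$ the corresponding product of fields $E_f$.

Conversely, let $T$ be as in Definition \ref{gl2}. By \eqref{lie}, the linear maps of $\Lie(A)$ that commute with $T$ commute with each other. Let $S$ be a $\Q$-simple factor of $A$, let $\Delta=\End_\Q(S)$, and write $A\sim_\Q S^m\times A'$ with $\Hom_\Q(S,A')=0$. Let $\End_\Delta(\Lie(S))$ act diagonally on $\Lie(S)^m$ and by zero on $\Lie(A')$. This action is faithful and commutes with $\End_\Q(A)=\M_m(\Delta)\times\End_\Q(A')$, so $\End_\Delta(\Lie(S))$ is commutative. But it is isomorphic to $\M_r(\Delta^{\mathrm{op}})$, where $r=\dim_\Delta\Lie(S)$. Hence $r=1$ and $\Delta$ is a field of degree $\dim S$. By (b) every such $S$ is $\Q$-isogenous to some $A_f$, and (a) and (d) finish the proof.
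\end{proof}

\begin{lemma}\label{inner}
Let $A/\Q$ be a non-CM variety of $\GL_2$-type, with $T$ as in Definition \ref{gl2}. Then $T$ is its own centralizer in $\End(A)$, and for each $\sigma\in G_\Q$ there is $u_\sigma\in T^*$ such that
\begin{equation}\label{conjugation}
u_\sigma\,\cj\sigma x=x\,u_\sigma\qquad\text{for all }x\in\End(A).
\end{equation}
\end{lemma}

\begin{proof}
Write $T=\prod T_i$ as a product of fields, and let $A\sim_\Q\prod A_i$ be the corresponding decomposition. By \eqref{lie} we have $\dim A_i=[T_i:\Q]$, and an endomorphism commuting with $T$ preserves each $A_i$. For the first assertion we may therefore assume that $T$ is a field. Then $H=H_1(A(\C),\Q)$ has dimension two over $T$, and $\End(A)$ acts faithfully on it.

Suppose that $x\in\End(A)$ commutes with $T$ and is not in $T$. If $x$ has no eigenvalue in $T$, then $T[x]$ is a field of degree $2\dim A$. If it has an eigenvalue $a\in T$, then $x-a$ has rank one on $H$, so its image is a $T$-stable abelian subvariety $Y$ with $2\dim Y=[T:\Q]$. Both cases contradict the non-CM hypothesis. This proves the first assertion.

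In particular the center of the semisimple algebra $\End(A)$ lies in $T$, so $\sigma$ fixes it pointwise. The Skolem--Noether theorem, applied in each simple component, gives a unit $u_\sigma\in\End(A)$ satisfying \eqref{conjugation}. Taking $x\in T$ shows that $u_\sigma$ centralizes $T$, so $u_\sigma\in T^*$.
\end{proof}

\section{$K$-building blocks and restriction of scalars}

Here we recall the conditions that appear in the theorem and express them inside the endomorphism algebra of the restriction of scalars. Let $K$ be a Galois number field with group $G$ of order $n$. Let $B/K$ be a $K$-simple abelian variety, so that $D=\End_K(B)$ is a division algebra. We write $E$ for its center and $t$ for its Schur index, so that $[D:E]=t^2$.

\begin{definition}[{\cite[Definition 4.1]{GQ}}]\label{block}
A non-CM variety $B$ as above is a \emph{$K$-building block} if the following hold.
\begin{enumerate}
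\item For each $\sigma\in G_\Q$ there is an isogeny $\mu_\sigma\colon\cj\sigma B\to B$, defined over $K$, such that $\mu_\sigma\,\cj\sigma\psi=\psi\,\mu_\sigma$ for all $\psi\in\End(B)$.
\item One has $t[E:\Q]=\dim B$ and $t\leq2$.
\end{enumerate}
\end{definition}

Condition (1) involves all the endomorphisms of $B$ over $\Qb$, which need not be defined over $K$. Given a $K$-building block, choose a lift $\tilde g\in G_\Q$ of each $g\in G$ and put
$$\mu_g=\mu_{\tilde g},\qquad c_{B/K}(g,h)=\mu_g\,\cj g\mu_h\,\mu_{gh}^{-1}\in D^*.$$
We check below that this defines a class $[c_{B/K}]\in H^2(G,E^*)$, where $G$ acts trivially on $E^*$. When $G$ is abelian, $\Ext(G,E^*)\subseteq H^2(G,E^*)$ denotes the subgroup of classes of \emph{symmetric} cocycles, those with $c(g,h)=c(h,g)$. Coboundaries are then symmetric, so symmetry can be tested on any representative of a class.

\subsection*{The grading on the endomorphism algebra.}
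Let $A=\Res_{K/\Q}(B)$. Then $A_K=\prod_{g\in G}\cj gB$, and the projections $p_g$ and inclusions $i_g$ satisfy $\cj hp_g=p_{hg}$ and $\cj hi_g=i_{hg}$. By the universal property of $A$, the map $x\mapsto p_1x$ is a bijection
$$\End_\Q(A)\longrightarrow\Hom_K(A,B)=\bigoplus_{g\in G}\Hom_K(\cj gB,B)\,p_g.$$
For $\varphi\in\Hom_K(\cj gB,B)$, let $[\varphi]_g\in\End_\Q(A)$ be the element with $p_1[\varphi]_g=\varphi p_g$; we say that it has \emph{degree} $g$. Conjugating the equation $p_1[\psi]_h=\psi p_h$ by $g$ gives $p_g[\psi]_h=\cj g\psi\,p_{gh}$, and therefore
\begin{equation}\label{product}
[\varphi]_g\,[\psi]_h=[\varphi\,\cj g\psi]_{gh}.
\end{equation}
So $\End_\Q(A)$ is a $G$-graded algebra. We identify its part of degree $1$ with $D$.

\begin{lemma}\label{commute}
Let $B$ be a $K$-building block and put $\lambda_g=[\mu_g]_g$. Then
$$\End_\Q(A)=\bigoplus_{g\in G}D\lambda_g,\qquad \lambda_gd=d\lambda_g\quad(d\in D),\qquad\lambda_g\lambda_h=c_{B/K}(g,h)\lambda_{gh}.$$
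The map $c_{B/K}$ is a $2$-cocycle with values in $E^*$, and its class does not depend on any choices. The $\lambda_g$ commute with each other if and only if $G$ is abelian and $[c_{B/K}]\in\Ext(G,E^*)$.
\end{lemma}

\begin{proof}
The three formulas follow from \eqref{product}, since $\Hom_K(\cj gB,B)=D\mu_g$ and $\mu_g\,\cj gd=d\mu_g$. They show that the nonzero elements of degree $g$ commuting with $D$ are those of $E^*\lambda_g$. Hence $c_{B/K}$ takes values in $E^*$, and it is a cocycle by associativity. Other choices multiply each $\lambda_g$ by an element of $E^*$, which changes $c_{B/K}$ by a coboundary. Finally, $\lambda_g\lambda_h=\lambda_h\lambda_g$ holds exactly when $gh=hg$ and $c_{B/K}(g,h)=c_{B/K}(h,g)$.
\end{proof}

\section{The characterization of strong modularity}

We keep the notation $G$, $n$, $D$, $E$, $t$ and $A$ of the previous section, and we can now prove the theorem of Guitart and Quer.

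\begin{theorem}[{\cite[Theorem 5.3]{GQ}}]\label{main}
For a $K$-simple non-CM abelian variety $B$ over a Galois number field $K$, the following are equivalent.
\begin{enumerate}
\item[(i)] $B$ is strongly modular over $K$.
\item[(ii)] $B$ is a $K$-building block, $G$ is abelian, and $[c_{B/K}]\in\Ext(G,E^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, condition (i) says that $A$ is of $\GL_2$-type. Note that $A$ is non-CM and has dimension $n\dim B$.

\smallskip
(ii)$\Rightarrow$(i). Choose a maximal subfield $L$ of $D$. It contains $E$ and has degree $t[E:\Q]=\dim B$. By Lemma \ref{commute},
$$T=\bigoplus_{g\in G}L\lambda_g$$
is a commutative subalgebra of $\End_\Q(A)$ of dimension $n\dim B$. It is generated over $L$ by the $\lambda_g$, each of which is a root of a separable polynomial $X^n-a$ with $a\in E^*$. Hence $T$ is semisimple, and $A$ is of $\GL_2$-type.

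\smallskip
(i)$\Rightarrow$(ii). Take $T$ and the $u_\sigma$ as in Lemma \ref{inner}. For $\sigma\in G_\Q$ with restriction $g\in G$, set
$$\mu_\sigma=p_1u_\sigma i_g\in\Hom_K(\cj gB,B).$$
Let $\psi\in\End(B)$. Apply \eqref{conjugation} to $x=i_1\psi p_1$, for which $\cj\sigma x=i_g\,\cj\sigma\psi\,p_g$, and compose on the left with $p_1$. The result is
\begin{equation}\label{key}
\mu_\sigma\,\cj\sigma\psi\,p_g=\psi\,p_1u_\sigma.
\end{equation}
For $\psi=1$ this says that $u_\sigma=[\mu_\sigma]_g$. In particular $\mu_\sigma\neq0$, so $\mu_\sigma$ is an isogeny, because $B$ and $\cj gB$ are $K$-simple. Composing \eqref{key} on the right with $i_g$ gives $\mu_\sigma\,\cj\sigma\psi=\psi\,\mu_\sigma$. This is condition (1) of Definition \ref{block}.

It follows that $A\sim_KB^n$, so $\End_K(A)\simeq\M_n(D)$ is a central simple $E$-algebra of degree $nt$. Its commutative semisimple subalgebra $T$ is its own centralizer. Hence $T$ contains $E$ and has dimension $nt$ over it: after extending scalars to $\overline E$, it is conjugate to the algebra of all diagonal matrices in $\M_{nt}(\overline E)$. Thus $n\dim B=\dim_\Q T=nt[E:\Q]$, that is, $\dim B=t[E:\Q]$. Since $H_1(B(\C),\Q)$ is a nonzero vector space over $D$, we also have $t^2[E:\Q]\leq2\dim B=2t[E:\Q]$, so $t\leq2$. Therefore $B$ is a $K$-building block.

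Finally, the elements $\lambda_g=[\mu_{\tilde g}]_g=u_{\tilde g}$ lie in $T$, so they commute. By Lemma \ref{commute}, $G$ is abelian and $[c_{B/K}]\in\Ext(G,E^*)$.
\end{proof}

\subsection*{Arbitrary number fields.}
It is known that the hypothesis that $K$ be Galois can be removed; see \cite{GQ2} and \cite{Br}, and \cite[Theorem 3.5]{BF} for the statement for elliptic curves. Lemma \ref{inner} gives this directly.

\begin{corollary}
If a nonzero non-CM abelian variety $B$ is strongly modular over a number field $K$, then $K$ is an abelian extension of $\Q$.
\end{corollary}

\begin{proof}
Over $\Qb$, the variety $A=\Res_{K/\Q}(B)$ is the product of the $\cj\iota B$ over the embeddings $\iota\colon K\to\Qb$. The projectors $e_\iota\in\End(A)$ onto these factors are distinct. By Proposition \ref{criterion} and Lemma \ref{inner} they satisfy $e_{\sigma\iota}=\cj\sigma e_\iota=u_\sigma^{-1}e_\iota u_\sigma$. Since the $u_\sigma$ commute, $G_\Q$ acts on the embeddings of $K$ through an abelian group. So the Galois closure of $K$ is abelian over $\Q$, and hence so is $K$.
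\end{proof}

\end{document}
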